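# Speeds of Lagrangian Minimizers on Hyperbolic Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the speeds at which minimizers of a time-periodic Lagrangian follow the geodesics of a closed, negatively curved manifold. Theorem A extends the shadowing and semiconjugacy theorems of Boyland and Golé to superlinear Lagrangians and to every level above the critical value. Theorem B gives exact speeds: for any ergodic measure, almost every geodesic is followed at all speeds above a threshold, except possibly those skipped at the corners of a concave function. Theorem C shows that nothing is skipped for generic Lagrangians and generic measures, or for hyperbolic mechanical systems at high speed. Theorem D shows that exceptions cannot be avoided in general, since the speeds of all minimizers may form an arbitrarily lacunary set.

## Section 0: Introduction.

The Aubry-Mather theorem provides a twist map with minimizing orbits of every rotation number. On a hyperbolic manifold a rotation number splits into two pieces of data: a direction, which is a geodesic in the universal cover, and the speed at which an orbit follows it.

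Boyland and Golé [BG1] showed that all directions occur. For a time-periodic, convex, superquadratic Lagrangian they found a sequence $k_i\to\infty$ such that each geodesic is followed by a minimizer whose long-time average speeds lie in $[k_i,k_{i+1}]$. They also assembled these minimizers into compact sets semiconjugate to the geodesic flow. Their argument applies only to large speeds and locates them only within these windows. They expected an improvement, although an example on the two-torus [BG2] led them to doubt that one could have all speeds in every direction. This paper is about how much of that statement is true.

Throughout, $(M,g)$ is a closed manifold of negative curvature and $L$ satisfies Mather's hypotheses, listed in 1.0 below. For a curve $\gamma$ in the universal cover $\tilde M$, put
$$\rho(\gamma;a,b)=\frac{d(\gamma(a),\gamma(b))}{b-a}.$$
The curve has *asymptotic speed* $K$ if $\rho(\gamma;0,t)$ and $\rho(\gamma;-t,0)$ tend to $K$ as $t\to\infty$. It *shadows* a geodesic $\Gamma$ if the two are at finite Hausdorff distance and $\gamma(\pm\infty)=\Gamma(\pm\infty)$.

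We sort minimizers by a parameter $c$ that stands in for the energy. A *$c$-minimizer* minimizes the action of $L+c$ even when the travel time may be changed by an integer (§2.1). Such curves are minimizers in the usual sense, and there are none when $c$ is below a critical value $c_u$. Their orbits form a set $X_c\subset TM\times S^1$.

**Theorem A:** *For every $c>c_u$ there are positive constants $k(c),k'(c),\kappa(c),T(c)$, with $k(c)\to\infty$ as $c\to\infty$, such that:*

*(a) Every geodesic is shadowed, within distance $\kappa(c)$, by a $c$-minimizer.*

*(b) Every $c$-minimizer satisfies $k(c)\le\rho(\gamma;a,b)\le k'(c)$ whenever $b-a\ge T(c)$.*

*(c) The set $X_c$ is compact and invariant, and the flow on it is semiconjugate to the geodesic flow.*

Choosing $c_i\to\infty$ with $k(c_{i+1})>k'(c_i)$ gives both theorems of [BG1] without the superquadratic hypothesis.

To obtain exact speeds we fix an ergodic probability measure $\eta$ of the geodesic flow, such as the Liouville measure or the measure on a closed geodesic. Let $\ell_\eta(c)$ be the least action of $L+c$ per unit length along an $\eta$-typical geodesic (§3.1). This function is concave and increasing. Put
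$$k^-_\eta(c)=\frac1{\ell_\eta'(c-)},\qquad k^+_\eta(c)=\frac1{\ell_\eta'(c+)},\qquad K_\eta=\inf_{c>c_u}k^-_\eta(c).$$
A *corner* of $\ell_\eta$ is a point where it is not differentiable.

**Theorem B:** *For $\eta$-almost every geodesic $\Gamma$ the following hold for all $c>c_u$.*

*(a) If a $c$-minimizer $\gamma$ shadows $\Gamma$, then all limit points of $\rho(\gamma;0,t)$ and $\rho(\gamma;-t,0)$ as $t\to\infty$ lie in $[k^-_\eta(c),k^+_\eta(c)]$.*

*(b) Each of $k^-_\eta(c)$ and $k^+_\eta(c)$ is the asymptotic speed of a $c$-minimizer that shadows $\Gamma$.*

*Consequently $\Gamma$ is shadowed by minimizers of every asymptotic speed $K>K_\eta$, except possibly for $K$ in the countably many intervals $(k^-_\eta(c),k^+_\eta(c))$ that come from corners.*

Where there are no corners one has a full Aubry-Mather theorem. The next result gives two such situations. Let $\mathcal P_h$ be the space of invariant probability measures of the geodesic flow with entropy at least $h$, and let $h_{top}$ be the topological entropy.

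**Theorem C:** *(a) Let $2\le q\le\infty$. For a residual set of $C^q$ Lagrangians in the Whitney topology, and for every $h<h_{top}$, a residual set of $\eta\in\mathcal P_h$ has the following property: $\eta$ is ergodic, and $\eta$-almost every geodesic is shadowed by minimizers of every asymptotic speed $K>K_\eta$.*

*(b) Let $g$ have curvature $-1$ and let $L=\frac12\|v\|^2-V(x,t)$ with $V$ of class $C^2$. There is a $K_0$ such that, for every ergodic $\eta$, $\eta$-almost every geodesic is shadowed by minimizers of every asymptotic speed $K\ge K_0$.*

For general $L$, the statement "all speeds in every direction" is false, and it can fail in all directions at once.

**Theorem D:** *Let $\dim M\ge3$. There is a constant $C$, depending only on $(M,g)$, with the following property. For any sequence $0<k_1<k_2<\cdots$ tending to infinity, there is a smooth, autonomous, superquadratic Lagrangian for which every minimizer $\gamma$ is either bounded in forward time or satisfies, for some $i$,*
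$$k_i/C\le\liminf_{t\to\infty}\rho(\gamma;0,t)\le\limsup_{t\to\infty}\rho(\gamma;0,t)\le Ck_i .$$
*If $\dim M=2$, the same holds for the minimizers that shadow a lift of a prescribed two-sided simple closed geodesic, with $C$ depending also on that geodesic.*

So neither the threshold nor the exceptional intervals can be removed from Theorem B. Nor is there any general bound on the ratios $k_{i+1}/k_i$ in the theorem of [BG1].

The action potential and the critical value are due to Mañé [Mn2]. For autonomous $L$, Theorem A is essentially known. Supercritical energy levels carry Finsler geodesic flows on the cover [CIPP], and the arguments of Morse, Klingenberg and Gromov [M], [K], [G] apply to these. The magnetic case is treated in [PS]. Boyland [Bd] and Lessa [Le] attach a speed and a direction to a given invariant measure, whereas Theorem B produces minimizers with prescribed data. Its proof adapts Mather's convex duality [Ma]. The genericity argument follows ideas of Mañé [Mn1] and of Bernard and Contreras [BC]. The examples in Theorem D combine Hedlund's cheap tubes [He] with the competition between two families of minimizers seen in [BG2]. The questions we leave open are listed at the end.

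## Section 1: Preliminaries.

### §1.1 Lagrangian systems.

Let $S^1=\mathbb R/\mathbb Z$.

**Standing Hypotheses 1.0:** *$L:TM\times S^1\to\mathbb R$ is $C^2$ and satisfies:*

*(a) Convexity: $\partial^2L/\partial v^2$ is positive definite.*

*(b) Completeness: the Euler-Lagrange (E-L) flow $\phi_t$ on $TM\times S^1$ is defined for all time.*

*(c) Superlinearity: $L(x,v,t)/\|v\|\to\infty$ uniformly as $\|v\|\to\infty$.*

We call $L$ *superquadratic* if it is bounded below by a positive multiple of $\|v\|^2$.

### §1.2 Minimizers.

For an absolutely continuous $\gamma:[a,b]\to\tilde M$ write
$$A(\gamma)=\int_a^bL(\gamma,\dot\gamma,t)\,dt,\qquad A_c(\gamma)=A(\gamma)+c(b-a).$$
The segment is *minimizing* if it minimizes $A$ among curves on $[a,b]$ with the same endpoints. A *minimizer* is a curve $\mathbb R\to\tilde M$ all of whose segments are minimizing. By Tonelli's theorem (see [Ma]), minimizing segments exist, they solve the E-L equations, and their action depends continuously on the endpoints.

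**Lemma 1.1** ([Ma]): *For each $D$ there is an $R$ such that any minimizing segment on $[0,1]$ with $d(\gamma(0),\gamma(1))\le D$ has $\|\dot\gamma\|\le R$.*

Indeed the action is bounded, so the velocity is bounded at some time, and completeness then bounds it on all of $[0,1]$.

### §1.3 Negative curvature.

Geodesics are oriented and have unit speed. The geodesic flow on $T_1M$ is $\psi_s$, and $\Gamma_w$ is a lift of the geodesic with initial vector $w$. A curve or segment $\gamma$ is a *$\lambda$-quasi-geodesic* if, for all $a<b$ in its domain,
$$\lambda^{-1}(b-a)-\lambda\le d(\gamma(a),\gamma(b))\le\lambda(b-a)+\lambda .$$

**Theorem 1.2** (see [BH], III.H): *For each $\lambda$ there is a $\kappa$ such that a $\lambda$-quasi-geodesic segment is within Hausdorff distance $\kappa$ of the geodesic segment with the same endpoints. A $\lambda$-quasi-geodesic defined on $\mathbb R$ shadows a unique geodesic, within distance $\kappa$.*

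By uniqueness, if $\lambda$-quasi-geodesics converge locally uniformly, then so do the geodesics they shadow.

Let $\mathcal P$ be the space of $\psi$-invariant probability measures, with the weak topology.

**Theorem 1.3** ([Bo], [CLT]): *The entropy $h(\cdot)$ is affine and upper semicontinuous on $\mathcal P$. Every $\eta\in\mathcal P$ is a limit of ergodic measures $\eta_j$ with $h(\eta_j)\to h(\eta)$.*

## Section 2: Minimizers with free time.

### §2.1 $c$-minimizing segments are quasi-geodesics.

For an integer $n\ge1$, let $a_n(x,y)$ be the least action of a curve $[0,n]\to\tilde M$ from $x$ to $y$. Define
$$c_u=-\inf_{n,x}\frac{a_n(x,x)}n,\qquad \Phi_c(x,y)=\inf_{n\ge1}\big(a_n(x,y)+cn\big).$$
Put $\bar L(K)=\max\{L:\|v\|\le K\}$. Then $-\bar L(0)\le c_u\le-\min L$. For $c<c_u$, iterating a closed curve shows that $\Phi_c\equiv-\infty$.

Let $c\ge c_u$ and $K>0$. Running along a geodesic in time $\lfloor d(x,y)/K\rfloor+1$ gives
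$$\Phi_c(x,y)\le(\bar L(K)+c)\big(d(x,y)/K+1\big).\tag{2.1}$$
Closed curves have $A_{c_u}\ge0$, so $a_n(x,y)+c_un+\Phi_{c_u}(y,x)\ge0$. Together with (2.1) this gives
$$a_n(x,y)+cn\ge(c-c_u)n-(\bar L(1)+c_u)\big(d(x,y)+1\big).\tag{2.2}$$
Hence for $c>c_u$ the infimum defining $\Phi_c$ is attained at a locally bounded $n$, and $\Phi_c(x,y)$ is continuous in $(c,x,y)$. By periodicity of $L$, the function $\Phi_c$ satisfies the triangle inequality. Therefore, with $C$ locally bounded in $c$,
$$\begin{aligned}|\Phi_c(x,y)|&\le C\big(d(x,y)+1\big),\\ |\Phi_c(x,y)-\Phi_c(x',y')|&\le C\big(d(x,x')+d(y,y')+1\big).\end{aligned}\tag{2.3}$$

A segment $\gamma:[m,n]\to\tilde M$ with $m,n\in\mathbb Z$ is *$c$-minimizing* if $A_c(\gamma)=\Phi_c(\gamma(m),\gamma(n))$. Such a segment is minimizing, and its restrictions to integer intervals are $c$-minimizing. A *$c$-minimizer* is a curve on $\mathbb R$ that is $c$-minimizing on every integer interval.

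**Proposition 2.1:** *For each compact $I\subset(c_u,\infty)$ there are $R$ and $\lambda$ such that every $c$-minimizing segment with $c\in I$ has $\|\dot\gamma\|\le R$ and is a $\lambda$-quasi-geodesic.*

**Proof:** Let $d$ be the displacement over an integer interval of length one. The $A_c$-action there is at most $C(d+1)$ by (2.3). By superlinearity it is at least $(C+1)d-C'$. So $d$ is bounded, and Lemma 1.1 gives $R$.

Over an integer interval of length $n$ with displacement $d$, (2.1) and (2.2) give $(c-c_u)n\le C''(d+1)$. The velocity bound extends this estimate to arbitrary intervals. ∎

### §2.2 Proof of Theorem A.

(a) Take a $c$-minimizing segment $\gamma_N$ from $\Gamma(-N)$ to $\Gamma(N)$. By Proposition 2.1 and Theorem 1.2, after an integer shift of time we have $d(\gamma_N(0),\Gamma(0))\le\kappa+R$. The forward and backward halves of $\gamma_N$ then stay uniformly close to $\Gamma([0,\infty))$ and $\Gamma((-\infty,0])$ respectively.

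Since velocities are bounded, the domains exhaust $\mathbb R$ and a subsequence of the initial conditions converges. By continuity of the flow and of $\Phi_c$, the limit orbit is a $c$-minimizer. It is a $\lambda$-quasi-geodesic, and the geodesic it shadows is $\Gamma$.

(b) Proposition 2.1 gives the bounds, and it remains to see that $k(c)$ can be taken to tend to infinity. Fix $K$. For large $c$ we have $0<\bar L(K)+c\le2(\min L+c)$. By (2.1), a $c$-minimizing segment of duration $n$ and displacement $d$ then has $n\le2(d/K+1)$. Hence $\rho\ge K/3$ on all sufficiently long intervals.

(c) Let $I\subset(c_u,\infty)$ be compact and put $X_I=\bigcup_{c\in I}X_c$. This set is invariant. It is compact by Proposition 2.1 and the continuity of $\Phi$. As in [BG1], we apply Fuller's averaging [F].

Let $z\in X_I$ be the state at time $t_0$ of a $c$-minimizer $\gamma$, and let $\Gamma$ be the geodesic that $\gamma$ shadows. Let $\Gamma(b(t))$ be the point of $\Gamma$ nearest to $\gamma(t)$. For a large $T$ depending only on $I$, the quasi-geodesic bound shows that $b(t+T)-b(t)$ never vanishes. It is positive because $b(t)\to\infty$. Put
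$$\bar b(t)=\frac1T\int_t^{t+T}b(u)\,du,\qquad r(z)=\bar b'(t_0)>0,$$
and let $f(z)\in T_1M$ be the projection of $\dot\Gamma(\bar b(t_0))$. Then $f$ and $r$ are well defined and continuous on $X_I$, and
$$f(\phi_tz)=\psi_{\sigma(z,t)}f(z),\qquad\text{where }\ \sigma(z,t)=\int_0^tr(\phi_uz)\,du .$$
So $f$ maps orbits onto orbits, monotonically and preserving direction. By (a), it maps each $X_c$ onto $T_1M$. ∎

Note that $\bar b-b$ is bounded, so $|\sigma(z,t)|$ differs from $d(\gamma(t_0),\gamma(t_0+t))$ by a bounded amount.

**Remark:** Parts (a) and (b) use the curvature only through the stability of quasi-geodesics. They therefore hold for the minimal geodesics of any closed manifold with word hyperbolic fundamental group.

### §2.3 The autonomous case.

The following lemma shows that, for autonomous $L$, the sets $X_c$ contain every minimizer whose energy is not exactly $c_u$. It is needed in Section 5.

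**Lemma 2.2:** *Let $L$ be autonomous and let $\gamma$ be a minimizer of energy $c$. Then each segment of $\gamma$ minimizes $A_c$ among curves with the same endpoints and any duration. In particular $c\ge c_u$.*

**Proof:** Let $\beta$ join $\gamma(a)$ to $\gamma(b)$ in time $b-a+\tau$. Continue it by $\gamma|_{[b,b+T]}$, reparameterized linearly so as to take time $T-\tau$.

The derivative of $u\mapsto u\,(L(x,v/u)+c)$ at $u=1$ equals $c$ minus the energy, so it vanishes along $\gamma$. The reparameterization therefore changes $A_c$ by $O(1/T)$. The new curve has the same endpoints and duration as $\gamma|_{[a,b+T]}$. Hence $A_c(\gamma|_{[a,b]})\le A_c(\beta)+O(1/T)$, and we let $T\to\infty$. ∎

## Section 3: Asymptotic speeds.

### §3.1 The action per unit length.

For $w\in T_1M$, $s\ge0$ and $c>c_u$, put $F_c(w,s)=\Phi_c(\Gamma_w(0),\Gamma_w(s))$. Then
$$0\le F_c(w,s)+F_c(\psi_sw,s')-F_c(w,s+s')\le C,\tag{3.1}$$
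with $C$ independent of $w,s,s'$. The left side is the triangle inequality. For the right side, a $c$-minimizing segment from $\Gamma_w(0)$ to $\Gamma_w(s+s')$ passes within $\kappa+R$ of $\Gamma_w(s)$ at an integer time. Cut it there and use (2.3).

For any $\eta\in\mathcal P$ define
$$\ell_\eta(c)=\lim_{s\to\infty}\frac1s\int F_c(w,s)\,d\eta(w).$$
By (3.1) the limit exists, and the error at finite $s$ is at most $C/s$. So $\ell_\eta(c)$ is affine and continuous in $\eta$. It is concave and nondecreasing in $c$, because $\Phi_c$ is an infimum of increasing affine functions of $c$.

Now let $\eta$ be ergodic. Call $w$ *typical* if, for all $c>c_u$, both $F_c(w,s)/s$ and $F_c(\psi_{-s}w,s)/s$ tend to $\ell_\eta(c)$. By monotonicity it suffices to check rational $c$. Kingman's subadditive ergodic theorem therefore shows that almost every $w$ is typical.

### §3.2 Proof of Theorem B(a).

Let $w$ be typical and let $\gamma$ be a $c$-minimizer that shadows $\Gamma_w$. Put $s_n=d(\gamma(0),\gamma(n))$. The point $\gamma(n)$ is at bounded distance from $\Gamma_w(s_n)$. So by (2.3), for every $c'>c_u$,
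$$\Phi_{c'}(\gamma(0),\gamma(n))=s_n\,\ell_\eta(c')+o(n).$$
Using $\gamma$ itself as a test curve gives
$$\Phi_{c'}(\gamma(0),\gamma(n))\le\Phi_c(\gamma(0),\gamma(n))+(c'-c)n .$$
Hence every limit point $\tau$ of $n/s_n$ satisfies $\ell_\eta(c')\le\ell_\eta(c)+(c'-c)\tau$ for all $c'$. This says that $\ell_\eta'(c+)\le\tau\le\ell_\eta'(c-)$. Negative times are treated in the same way. ∎

By Theorem A, $\ell_\eta$ thus has a supergradient in $[1/k'(c),1/k(c)]$ at every $c$. It follows that the one-sided derivatives are positive and tend to $0$ as $c\to\infty$. Consequently the intervals $[k_\eta^-(c),k_\eta^+(c)]$ cover $(K_\eta,\infty)$. It also follows that $K_\eta\le k'(c_u+1)$ for all $\eta$.

### §3.3 Invariant measures and the proof of Theorem B(b).

Change time on $X_I$ by setting $\hat\phi_{\sigma(z,t)}z=\phi_tz$, so that $f\hat\phi_s=\psi_sf$. Let $\mathcal P(\eta,c)$ be the set of $\hat\phi$-invariant probability measures $\nu$ on $X_c$ with $f_*\nu=\eta$. It is nonempty because $X_c$ is compact and $f(X_c)=T_1M$. Since $\eta$ is ergodic, almost every ergodic component of such a $\nu$ again lies in $\mathcal P(\eta,c)$.

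If $\nu$ is ergodic and $W$ is continuous, Birkhoff's theorem gives, for $\nu$-almost every $z$,
$$\lim_{t\to\pm\infty}\frac1{\sigma(z,t)}\int_0^tW(\phi_uz)\,du=\int\frac Wr\,d\nu.\tag{3.2}$$
Put $\tau(\nu)=\int r^{-1}d\nu$. Taking $W=1$, we see that almost every orbit has asymptotic speed $1/\tau(\nu)$. Almost every orbit also lies over a typical vector. So part (a) and the ergodic decomposition give
$$\ell_\eta'(c+)\le\tau(\nu)\le\ell_\eta'(c-)\qquad\text{for all }\nu\in\mathcal P(\eta,c).\tag{3.3}$$

**Proposition 3.1:** *There are ergodic $\nu^\pm\in\mathcal P(\eta,c)$ with $\tau(\nu^\pm)=\ell_\eta'(c\pm)$.*

**Proof:** Take $c$ in the interior of $I$, let $c_j\downarrow c$, and choose $\nu_j\in\mathcal P(\eta,c_j)$. By (3.3), $\tau(\nu_j)\to\ell_\eta'(c+)$. Limits of points of $X_{c_j}$ lie in $X_c$. So a weak limit $\nu$ of the $\nu_j$ belongs to $\mathcal P(\eta,c)$ and has $\tau(\nu)=\ell_\eta'(c+)$.

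By (3.3) this is the least possible value, so almost every ergodic component of $\nu$ attains it. For $\nu^-$, let $c_j\uparrow c$. ∎

The orbits with asymptotic speed $k_\eta^\pm(c)$ contain a $\sigma$-compact set of full $\nu^\pm$-measure. Its image under $f$ has full $\eta$-measure, which proves (b) for any one $c$.

If $c$ is not a corner, then (b) holds for every typical vector, by part (a) and Theorem A. There are only countably many corners, so one set of full measure serves for all $c$. ∎

## Section 4: Systems with all speeds.

### §4.1 Proof of Theorem C(a).

Let $\mathcal L^q$ be the set of $C^q$ Lagrangians satisfying Hypotheses 1.0. The space $C^q(TM\times S^1)$ with the Whitney (strong) topology is a Baire space [Hi].

The subset $\mathcal L^q$ is open, and hence also Baire. Only completeness needs comment. Exhaust $TM\times S^1$ by compact sets $Q_j$ with $\phi_{[-1,1]}(Q_j)\subset\operatorname{int}Q_{j+1}$. Orbits starting on $\partial Q_j$ remain in $\operatorname{int}Q_{j+1}\setminus Q_{j-1}$ for $|t|\le1$. This persists under perturbations of $L$ that are $C^2$-small on the closure of that region. These conditions are locally finite, so they hold on a Whitney neighborhood of $L$, and they prevent escape in finite time.

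**Proposition 4.1:** *Let $\eta_1\ne\eta_2$ be ergodic. For $L$ in a residual subset of $\mathcal L^q$, the functions $\ell_{\eta_1}$ and $\ell_{\eta_2}$ have no common corner.*

**Proof:** We indicate the Lagrangian by a superscript. If $\sup|L'-L|\le\delta$, the definitions give $|c_u^{L'}-c_u^L|\le\delta$ and
$$\ell^L_\eta(c-\delta)\le\ell^{L'}_\eta(c)\le\ell^L_\eta(c+\delta)\qquad\text{for }c>c_u^L+\delta.\tag{4.1}$$
Fix a countable family of smooth, compactly supported functions $W$ on $TM\times S^1$ that separates finite signed measures. For each such $W$ define
$$G_L(c,\varepsilon)=\ell_{\eta_1}^{L+\varepsilon W}(c)+\ell_{\eta_2}^{L+\varepsilon W}(c).$$
This is defined for small $|\varepsilon|$ and $c>c_u^{L+\varepsilon W}$. It is concave in $(c,\varepsilon)$, again because $\Phi$ is an infimum of affine functions.

Let $\mathcal B(W,k)$ be the set of $L$ for which the superdifferential $\partial G_L(c,0)$ contains a disc of radius $1/k$ for some $c\in[c_u^L+1/k,\,c_u^L+k]$. We show that these sets are nowhere dense and that they contain every $L$ with a common corner.

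*The set $\mathcal B(W,k)$ is closed.* A point $L$ of its closure is a uniform limit of members $L_j$. We may take these so close to $L$ that the functions $G_{L_j}$ are defined for a common range of $\varepsilon$. By (4.1), $G_{L_j}\to G_L$ locally uniformly. Supergradients of the $G_{L_j}$ are then locally bounded, and their limits are supergradients of $G_L$. So the discs pass to the limit.

*It has empty interior.* The superdifferentials of a concave function at distinct points of the plane have disjoint interiors. Hence only countably many of them contain a disc. Since $G_{L+\varepsilon W}(c,\varepsilon')=G_L(c,\varepsilon+\varepsilon')$, we have $L+\varepsilon W\in\mathcal B(W,k)$ for only countably many small $\varepsilon$.

*Common corners.* Suppose that $c$ is a corner of both functions. Take $\nu_i^\pm\in\mathcal P(\eta_i,c)$ from Proposition 3.1 and put $\mu_i^\pm=r^{-1}\nu_i^\pm$. Choose a $c$-minimizer that satisfies (3.2) for $\nu_i^\pm$ and lies over a vector typical for both $L$ and $L+\varepsilon W$. Using it as a test curve, as in §3.2, we get
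$$\ell_{\eta_i}^{L+\varepsilon W}(c')\le\ell_{\eta_i}^L(c)+\int(c'-c+\varepsilon W)\,d\mu_i^\pm .$$
Put $m_i=\mu_i^--\mu_i^+$. It follows that $\partial G_L(c,0)$ contains a parallelogram with sides $(m_1(1),m_1(W))$ and $(m_2(1),m_2(W))$.

The total masses $m_i(1)$ are positive because $c$ is a corner. The measures $m_1$ and $m_2$ are mutually singular because $\eta_1$ and $\eta_2$ are. So some $W$ in our family separates $m_1/m_1(1)$ from $m_2/m_2(1)$. For that $W$ the parallelogram has interior, and $L\in\mathcal B(W,k)$ for some $k$. ∎

By Theorem 1.3 there is a countable set $\mathcal E$ of ergodic measures such that the pairs $(\eta,h(\eta))$, $\eta\in\mathcal E$, are dense in the graph of the entropy function. By Proposition 4.1, for a residual set of $L$ no two members of $\mathcal E$ share a corner. Fix such an $L$, and fix $h<h_{top}$.

The set $\mathcal P_h$ is compact and convex. Every nonempty open subset of it contains a nontrivial segment of measures with entropy greater than $h$. It therefore contains infinitely many members of $\mathcal E$. In particular the ergodic measures, which form a $G_\delta$ set, are residual in $\mathcal P_h$.

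Let $O_k$ be the set of $\eta\in\mathcal P_h$ such that
$$\ell_\eta'(c-)-\ell_\eta'(c+)<1/k\qquad\text{for all }c\in[c_u+1/k,\,c_u+k].$$
This set is open, because the concave function $\ell_\eta$ depends continuously on $\eta$.

It is also dense. In a given convex open subset of $\mathcal P_h$, take the average $\eta$ of $N$ distinct members of $\mathcal E$. By (2.3) and concavity, their derivatives on the interval are bounded by a constant $C_k$. At most one of them has a corner at any given $c$. Since $\ell_\eta$ is affine in $\eta$, the jumps of $\ell_\eta'$ are at most $C_k/N$. So $\eta\in O_k$ for large $N$.

For ergodic $\eta\in\bigcap_kO_k$ there are no corners, and Theorem B finishes the proof. ∎

### §4.2 Proof of Theorem C(b).

We show that, for large $c$, two $c$-minimizers that shadow the same geodesic cannot have different asymptotic speeds. By Theorem B there are then no corners beyond some $c_1$, for any $\eta$, and the result follows with any $K_0>k'(c_1+1)$.

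Put $K=\sqrt c$. The constants below depend only on $V$.

*Step 1: Speeds.* By the E-L equations, $\|\dot\gamma\|$ is uniformly Lipschitz in $t$. Let $u=\|\dot\gamma(m)\|$ with $m\in\mathbb Z$. Comparing $\gamma|_{[m,m+2]}$ with the same path run in time $1$ gives $c\le u^2+O(u+1)$. Comparing $\gamma|_{[m,m+1]}$ with the same path run in time $2$ gives $u^2\le4c+O(u+1)$. Hence $K/2\le\|\dot\gamma\|\le3K$ for large $c$.

*Step 2: Coordinates.* Write points of the hyperboloid model as
$$\big(\sqrt{1+|y|^2}\cosh s,\ \sqrt{1+|y|^2}\sinh s,\ y\big),$$
so that the shadowed geodesic is $\{y=0\}$. The metric is
$$(1+|y|^2)\,ds^2+|dy|^2-\frac{(y\cdot dy)^2}{1+|y|^2}.$$
With $p=(1+|y|^2)\dot s$, the equations of motion are
$$\dot p=-\partial_sV,\qquad\ddot y=\|\dot\gamma\|^2y+E(s,y,t).$$
Here $E$ is the $y$-component of $-\nabla V$, so $|E|\le C(1+|y|)$. Both $E$ and $\partial_sV$ are uniformly Lipschitz in $(s,y)$ on $\{|y|\le1\}$.

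Since $y$ is bounded, the maximum principle gives $\sup|y|\le4K^{-2}\sup|E|$. Hence $|y|\le CK^{-2}$ and $|\ddot y|\le C$. By interpolation, $|\dot y|\le C/K$.

*Step 3: Overtaking.* Let $S,P,Y$ be the differences of $s,p,y$ along two such minimizers $\gamma_1,\gamma_2$. Suppose that $S(t_0)=0$. We claim that
$$|Y(t_0)|\le CK^{-2}|P(t_0)|,\qquad\text{and }P(t_0)\ne0\text{ unless }\gamma_1=\gamma_2.\tag{4.2}$$
By Step 2, the difference of the squared speeds is $O(K|P|+|Y|+|\dot Y|)$. Therefore
$$|\dot S|\le|P|+C|Y|,\qquad|\dot P|\le C(|S|+|Y|),\qquad\ddot Y=\|\dot\gamma_1\|^2Y+e,$$
where $|e|\le C(|S|+|P|+|Y|+K^{-2}|\dot Y|)$.

For $0<a\le K/4$ put $\|u\|_a=\sup_t|u(t)|/\cosh a(t-t_0)$. These norms are finite, since $S$ grows at most linearly and $P,Y,\dot Y$ are bounded. Comparing each component of $Y$ with a multiple of $\cosh a(t-t_0)$, the maximum principle gives
$$\|Y\|_a\le\frac{\|e\|_a}{K^2/4-a^2}.$$
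Thus $\|\ddot Y\|_a\le C\|e\|_a$. Interpolation on intervals of length $1/K$ gives $\|\dot Y\|_a\le C\|e\|_a/K$. For large $K$ we may absorb the terms in $Y$ and $\dot Y$, and obtain
$$\|Y\|_a\le CK^{-2}(\|S\|_a+\|P\|_a).$$
Integrating the bounds on $\dot S$ and $\dot P$ from $t_0$ now gives
$$\|S\|_a+\|P\|_a\le|P(t_0)|+\frac Ca(\|S\|_a+\|P\|_a).$$
Fix $a$ so large that $C/a\le1/2$. Then $\|S\|_a+\|P\|_a\le2|P(t_0)|$, and (4.2) follows.

*Step 4: Exchange.* Assume also that $\gamma_1\ne\gamma_2$. Let $q_j$ and $\pi_j$ be the position and momentum of $\gamma_j$ at $t_0$, in the coordinates $(s,y)$. The $s$-component of $\pi_j$ is $p_j$.

Move the point $q_j$ by a bounded vector $\xi$, adding to $\gamma_j$ a linear function of $t$ on $[t_0-1/K,t_0]$. This changes the action of the past half by $\pi_j\cdot\xi+O(K|\xi|^2)$. Indeed, for velocities of size $O(K)$ we have $L_{vv}=O(1)$, $L_{xv}=O(K)$ and $L_{xx}=O(K^2)$. Likewise, the action of the future half changes by $-\pi_j\cdot\xi+O(K|\xi|^2)$.

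Join the past of $\gamma_1$ to the future of $\gamma_2$ at $q_1+\zeta$, and the past of $\gamma_2$ to the future of $\gamma_1$ at $q_1$. The total action changes by
$$(\pi_1-\pi_2)\cdot\zeta+O\big(K|\zeta|^2+K|Y(t_0)|^2\big).$$
Take $\zeta=-\theta K^{-1}P(t_0)\,\partial_s$, with $\theta>0$ a small constant. By (4.2) the change is at most
$$\big(-\theta+C\theta^2+CK^{-2}\big)\,P(t_0)^2/K,$$
which is negative for large $K$.

*Step 5: Conclusion.* Suppose that $\gamma_2$ has larger asymptotic speed than $\gamma_1$. Then $s_1(t_1)=s_2(t_1)$ for some $t_1$. For a large integer $m$, the function $s_2(t)-s_1(t+m)$ is negative at $t_1+1$ and eventually positive. So it vanishes at some $t_2>t_1+1$.

Exchange the arcs $\gamma_1|_{[t_1,t_2+m]}$ and $\gamma_2|_{[t_1,t_2]}$. Apply Step 4 at both ends, the second time to the pair $\gamma_1(\cdot+m),\gamma_2$. We obtain competitors for long segments of $\gamma_1$ and $\gamma_2$, with durations changed by $-m$ and $+m$, and with smaller total action. This is impossible for $c$-minimizers. ∎

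**Remark:** A perturbative approach to these systems, through normally hyperbolic annuli over closed geodesics, is sketched in [BG1]. Such annuli are also used in work on energy growth (see [GL]). The argument above does not construct them, and it applies equally to geodesics that are not closed.

## Section 5: Systems with few speeds.

We build two isometric "lanes" in $M$, each of which can carry a curve in any direction. They have different kinetic energies, and they take turns at being the cheaper one as the energy grows. Assume for now that $\dim M\ge3$.

### §5.1 Two lanes.

Choose an embedded, connected, finite graph $B_1\subset M$ whose fundamental group maps onto $\pi_1(M)$. By general position, some diffeomorphism $\Psi$ isotopic to the identity carries $B_1$ to a disjoint graph $B_2$.

Let $g_0$ be a metric equal to $g$ near $B_1$ and to $\Psi_*g$ near $B_2$. For small $\delta>0$, the closed $\delta$-neighborhoods $U_1,U_2$ of the graphs are disjoint, and $\Psi:U_1\to U_2$ is an isometry. These are the *lanes*. Let $N_j\subset U_j$ be the closed $\delta/10$-neighborhood of $B_j$, and let $D$ be a closed ball disjoint from both lanes.

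Tildes denote preimages in $\tilde M$. Put $Z=\tilde D$ and $\tilde N=\tilde N_1\cup\tilde N_2$. With lengths and distances measured in $g_0$, there is a $C_0$ such that:

(i) Two points of $\tilde B_j$ at distance $d$ are joined within $\tilde B_j$ by a path of length at most $C_0(d+1)$. This holds because $\tilde B_j$ is connected and the covering group acts cocompactly on it.

(ii) If a path has length $l$ outside $Z$, then its endpoints are at distance at most $C_0(l+1)$. This holds because the components of $Z$ have bounded diameter and are uniformly separated.

Combining them, there is a $C_1$ such that:

(iii) If a path from $x$ to $y$ has length $l$ outside $Z$, and $x',y'\in\tilde B_j$ are within $\Delta$ of $x,y$, then $x'$ and $y'$ are joined within $\tilde B_j$ by a path of length at most $C_1(l+\Delta+1)$.

Given a large $\Omega$, choose a smooth $\omega:M\to[1,\Omega]$ that equals $1$ on $B_1\cup B_2$, equals $\Omega$ outside $N_1\cup N_2$, and satisfies $\omega\circ\Psi=\omega$ on $U_1$. Put $g_1=\omega^2g_0$, with norm $\|\cdot\|_1$.

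Let $\tilde\Psi$ be the lift of $\Psi$ given by the isotopy. Define $\Pi_j:\tilde U_1\cup\tilde U_2\to\tilde U_j$ to be the identity on $\tilde U_j$ and $\tilde\Psi^{\pm1}$ on the other lane. This map preserves $g_1$-lengths and moves points a bounded distance.

An *excursion* is a path that has its endpoints in $\tilde N$, otherwise avoids $\tilde N$, and leaves $\tilde U_1\cup\tilde U_2$. Its $g_0$-length $l$ outside $Z$ is at least $\delta$.

**Lemma 5.1:** *If $\Omega$ is large, then for every excursion from $x$ to $y$ and for $j=1,2$, the points $\Pi_jx$ and $\Pi_jy$ are joined in $\tilde U_j$ by a path of $g_1$-length at most $\Omega l/2$.*

**Proof:** Join each of the two points to $\tilde B_j$, at a cost of at most $\Omega\delta/10$ each, and then use (iii). The total length is at most $\Omega\delta/5+C_2(l+1)$, with $C_2$ independent of $\Omega$. Since $l\ge\delta$, this is at most $\Omega l/2$ for large $\Omega$. ∎

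Fix such an $\Omega\ge2C_1$. So far nothing depends on the sequence $k_i$.

### §5.2 The Lagrangian.

Choose an increasing sequence $u_i\ge\max(2,k_{i+1})$. Let $\Lambda_i$ be affine functions of slope $k_i$ with $\Lambda_i(u_i)=\Lambda_{i+1}(u_i)$. Their maximum $\chi$ is convex and increasing, and it grows at most quadratically.

Consider the maximum of the $\Lambda_i$ over odd $i$, and the maximum over even $i$. Each has its corners only at points where it lies strictly below $\chi$. Rounding these corners gives smooth, convex, superlinear functions $\chi_1,\chi_2$ with positive derivatives, such that
$$\max(\chi_1,\chi_2)=\chi,\qquad\chi_j'(u)\in\{k_1,k_2,\dots\}\ \text{ whenever }\chi_j(u)=\chi(u).$$

Let $\theta:M\to[0,1]$ be smooth, equal to $0$ on $U_1$ and to $1$ on $U_2$. Define
$$H(x,p)=(1-\theta(x))\,\chi_1\Big(\sqrt{1+\|p\|_1^2}\Big)+\theta(x)\,\chi_2\Big(\sqrt{1+\|p\|_1^2}\Big)+V(x).$$
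Here $V\ge0$ is smooth, supported in $D$, and so large that $c_0:=\max_xH(x,0)\ge\chi(2)$.

The function $H$ has positive definite Hessian on the fibers, and its growth is superlinear and at most quadratic. Its Legendre transform $L$ therefore satisfies Hypotheses 1.0. It becomes superquadratic after adding a constant, which does not affect the minimizers.

### §5.3 Proof of Theorem D.

Let $\gamma$ be a minimizer of energy $c$. By Lemma 2.2 it minimizes $A_c$ with free time. We have $c\ge c_0$, since otherwise waiting at a maximum of $H(x,0)$ would make $A_c$ arbitrarily negative.

Let $u\ge2$ solve $\chi(u)=c$, and put $P=\sqrt{u^2-1}$. Call lane $j$ *cheap* if $\chi_j(u)=c$. At least one lane is cheap. From $L(x,v)=\max_p\,(p\cdot v-H(x,p))$ we get:

- $L+c\ge0$ everywhere, and $L+c\ge P\|v\|_1$ outside $D$.
- In a lane that is not cheap, $L+c\ge P'\|v\|_1$ for some $P'>P$.
- In a cheap lane $j$, $L+c=P\|v\|_1$ when $\|v\|_1=\chi_j'(u)P/u$. This is the speed of every orbit of energy $c$ in that lane, and it lies in $[k_i/2,k_i]$ for some $i$.

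In particular, any path in a cheap lane can be parameterized so that $A_c$ equals $P$ times its $g_1$-length. Fix a cheap lane $j$. Below, $C'$ denotes constants independent of $t$.

*Case 1: $\gamma$ avoids $\tilde N$ after some time $t_0$.* Let $l$ be the $g_0$-length of $\gamma|_{[t_0,t]}$ outside $Z$. This segment has $A_c\ge P\Omega l$. By (iii) there is a competitor that passes to $\tilde B_j$, runs along it and comes back, with $A_c\le PC_1l+C'$. Since $\Omega\ge2C_1$, the length $l$ stays bounded. By (ii), $\gamma$ is bounded in forward time.

*Case 2: $\gamma$ lies in $\tilde N$ at arbitrarily large times.* Let $t_0<t$ be two such times. Then $\gamma|_{[t_0,t]}$ consists of finitely many excursions and of arcs that each lie in one lane.

Apply $\Pi_j$ to the arcs, and replace each excursion by the path from Lemma 5.1. Reconnect the two ends at a cost of at most $C'$. This saves at least $P\Omega\delta/2$ for each excursion. It also saves $P'-P$ per unit of $g_1$-length of the arcs in a lane that is not cheap.

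By minimality, the number of excursions and the total length of those arcs are bounded independently of $t$. So $\gamma$ eventually stays in one lane. Its speed there is a positive constant, so that lane is cheap, and the $g_1$-speed lies in some $[k_i/2,k_i]$.

For $t_0<t$ large, the $g_1$-length of $\gamma|_{[t_0,t]}$ is at least the $g_0$-distance $d$ between its endpoints. By minimality and (i), it is at most $C_0d+C'$. Since $g_0$ and $g$ are comparable, we obtain the stated bounds with $C$ depending only on $(M,g)$.

*Surfaces.* Let $B_1$ be the prescribed closed geodesic, and let $\Psi$ push it to one side. Let $\tilde B_1$ be the lift that $\gamma$ shadows, and put $\tilde B_2=\tilde\Psi\tilde B_1$. Now let $\tilde U_j$ and $\tilde N_j$ denote only the components containing $\tilde B_j$, and add all other lifts of the lanes to $Z$.

The components of $Z$ are still uniformly separated. Their orthogonal projections to $\tilde B_1$ have bounded diameter, because distinct lifts of $B_1$ are a definite distance apart and the curvature is negative. So (ii) holds for the projections of the endpoints, which is enough for (iii). Since $\gamma$ stays at bounded distance from $\tilde B_1$, the rest of the proof applies unchanged. ∎

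**Remarks:**

For autonomous systems, the restriction on surfaces in Theorem D cannot be dropped. At high energy, the minimizers of a smooth autonomous Lagrangian are the minimal geodesics of a Finsler metric [CIPP]. On an orientable hyperbolic surface, Schröder ([S], Corollary 1.3) proved that Liouville-almost every geodesic is shadowed by exactly one of these. By Theorem B, the Liouville measure then has no corners at large $c$, so all large speeds occur.

Two questions remain open here. Theorem C(a) reaches measures with entropy arbitrarily close to $h_{top}$, but we do not know whether the Liouville measure itself is free of corners for generic $L$. We also have not decided whether a time-periodic system on a surface can omit an interval of large speeds in all directions.
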